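# The generic theories of limits of hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osin proved a topological zero-one law for the closures of the classes of hyperbolic, relatively hyperbolic and acylindrically hyperbolic groups without non-trivial finite normal subgroups. He showed that it fails for the closures of the full classes. We determine all generic theories in these full spaces. Up to a nowhere dense set, each space is a disjoint union of countably many open sets satisfying the zero-one law. These sets are indexed by isoclinism classes of finite groups equipped with a group of automorphisms, and explicit ∃∀-sentences distinguish them. This answers a question of Osin.

## 1. Introduction

Let $\mathcal G$ be the space of finitely generated marked groups. A subset is *invariant* if it is a union of isomorphism classes. A subspace $\mathcal S$ satisfies the *zero-one law* if the models of every $\mathcal L_{\omega_1,\omega}$-sentence form a meager or a comeager subset of $\mathcal S$.

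Throughout, $\mathcal Z$ is one of the sets $\mathcal H\subset\mathcal{RH}\subset\mathcal{AH}$ of non-elementary hyperbolic, non-elementary relatively hyperbolic, and acylindrically hyperbolic marked groups. Each $G\in\mathcal Z$ has a largest finite normal subgroup $K(G)$. For a finite group $K$, put
$$\mathcal Z[K]=\{G\in\mathcal Z:K(G)\cong K\},\qquad \mathcal Z_0=\mathcal Z[1].$$

### Previous results

Call an invariant subspace *transitive* if any two of its non-empty open subsets meet a common isomorphism class. Osin proved the following [Os, Theorems 2.2 and 2.9], using work of Champetier [Ch] and small cancellation theory [Ol1, Hu].

* A closed invariant subspace satisfies the zero-one law if and only if it is transitive.
* The zero-one law holds in $\overline{\mathcal Z_0}$ and in its torsion-free analogue.
* It fails in $\overline{\mathcal Z}$, where every comeager set meets infinitely many elementary equivalence classes.

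He asked whether some comeager subset of $\overline{\mathcal H}$ meets only countably many classes [Os, Question 7.5]. Related work describes generic properties in $\overline{\mathcal H_0}$ [MOW] and the two-quantifier theories of certain torsion-free limits [CFH]. I know of no earlier answer to the question, and no earlier example of a non-meager elementary equivalence class in $\overline{\mathcal Z}$. The known zero-one laws do not provide one, because $\overline{\mathcal Z_0}$ is nowhere dense in $\overline{\mathcal Z}$ (Proposition D).

### New results

Say that a countable family of sentences $(\theta_i)_{i\in I}$ **classifies** a closed invariant subspace $\mathcal S$ if there are non-empty open invariant sets $O_i\subseteq\mathcal S$, with dense union, such that:

1. every group in $O_i$ satisfies $\theta_i$ and no $\theta_j$ with $j\ne i$;
2. every $O_i$ satisfies the zero-one law.

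In this case, each $\mathcal L_{\omega_1,\omega}$-sentence $\sigma$ is equivalent, on a comeager set, to $\bigvee_{i\in J}\theta_i$ for a unique $J\subseteq I$. Namely, $J$ consists of the $i$ for which $\sigma$ holds generically in $O_i$. The zero-one law is the case $|I|=1$.

A **pair** $(K,F)$ consists of a finite group $K$ and a group $F$ with $\operatorname{Inn}K\le F\le\operatorname{Aut}K$. An isomorphism of pairs is an isomorphism $K_1\to K_2$ carrying $F_1$ to $F_2$. A finite normal subgroup $K$ of a group $G$ gives the pair $(K,\operatorname{Aut}_GK)$, where $\operatorname{Aut}_GK\cong G/C_G(K)$ is the group of automorphisms induced by conjugation. For $K=K(G)$ this is the **radical pair** of $G$.

Write $\iota_x$ for conjugation by $x$, and $K'$ for the derived subgroup. Pairs $(K_1,F_1)$ and $(K_2,F_2)$ are **isoclinic** if there are isomorphisms $\alpha:F_1\to F_2$ and $\beta:K_1'\to K_2'$ such that $\alpha(\operatorname{Inn}K_1)=\operatorname{Inn}K_2$ and
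$$\beta([x_1,y_1])=[x_2,y_2]\quad\text{whenever}\quad\alpha(\iota_{x_1})=\iota_{x_2},\ \ \alpha(\iota_{y_1})=\iota_{y_2}.$$
This is an equivalence relation. For $F_i=\operatorname{Inn}K_i$ it is P. Hall's isoclinism [Ha]. The set $\mathcal T$ of isoclinism classes is countable, and it is infinite because $|F|$ is an invariant.

**Theorem A.** *For each $\mathcal Z\in\{\mathcal H,\mathcal{RH},\mathcal{AH}\}$, the space $\overline{\mathcal Z}$ is classified by a family $(\theta_\tau)_{\tau\in\mathcal T}$ of first-order ∃∀-sentences. If $(K,F)\in\tau$, then every group in $O_\tau$ has profinite completion $F$. Every $G\in\mathcal Z$ with radical pair in $\tau$ lies in the closure of $O_\tau$.*

For example, $D_8$ and $Q_8$, with their inner automorphism groups, give the same generic theory. The pair $(\mathbb F_2[V],V)$ with $V=(\mathbb Z/2)^2$ gives a different theory with the same profinite completion.

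**Corollary.** *Some comeager subset of $\overline{\mathcal Z}$ meets exactly $\aleph_0$ elementary equivalence classes, and two of its members are elementarily equivalent as soon as they have the same ∃∀-theory. The same holds for the space $\mathcal{LH}$ of lacunary hyperbolic groups that are not virtually cyclic. In particular, Osin's Question 7.5 has a positive answer.*

Indeed, there are only countably many first-order sentences, and $\mathcal{LH}$ is a dense $G_\delta$ in $\overline{\mathcal H}$ [Os, Theorem 2.11].

The next two theorems extend Osin's zero-one law for $\overline{\mathcal Z_0}$, and the common quotient lemma behind it [Os, Lemma 4.25], to arbitrary finite radicals.

**Theorem B.** *For every finite group $K$, the space $\overline{\mathcal Z[K]}$ is classified by ∃∀-sentences indexed by the conjugacy classes of subgroups of $\operatorname{Out}K$. In particular, it satisfies the zero-one law if and only if $\operatorname{Out}K=1$.*

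**Theorem C.** *For $G_1,G_2\in\mathcal Z$, the following are equivalent.*

1. *There are epimorphisms from $G_1,G_2$ onto some common group that are injective on $K(G_1),K(G_2)$ respectively.*
2. *For all finite sets $\mathcal B_i\subset G_i$, there are $Q\in\mathcal Z$ and epimorphisms $G_i\to Q$ injective on $\mathcal B_i$.*

**Proposition D.**

1. *Every $\overline{\mathcal Z[K]}$ is nowhere dense in $\overline{\mathcal Z}$.*
2. *Existential sentences obey the zero-one law in $\overline{\mathcal Z}$. Hence the $\theta_\tau$ cannot be Boolean combinations of existential sentences.*
3. *If $\overline{\mathcal H}$ has a non-meager elementary equivalence class, then some hyperbolic group is not residually finite.*

### One recent input

For Theorem A, fix a finitely presented group $\Omega\in\mathcal Z_0$ with no non-trivial finite quotient.

For $\mathcal{RH}$ and $\mathcal{AH}$, take the free product of two copies of Higman's four-generator group [Hi].

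For $\mathcal H$, we use the 2026 theorem that some hyperbolic group is not residually finite [OAI]. By [KW, Ol2], it yields an infinite hyperbolic group with no non-trivial finite quotient, and we factor out its finite radical. Alternatively, [ST, Corollary B] gives a non-trivial torsion-free hyperbolic group with no non-trivial sofic quotient.

The preprints [OAI, ST] are used only for the case $\mathcal Z=\mathcal H$ of Theorem A and its corollary. Proposition D(3) shows that this input is necessary.

## 2. Tools

We write $\mathscr A\hookrightarrow_h(G,X)$ when a finite family $\mathscr A$ of subgroups is hyperbolically embedded with respect to $X$ [DGO]. Let $\Gamma$ be the Cayley graph for the alphabet $X\sqcup\bigsqcup_{A\in\mathscr A}A$. Relative hyperbolicity is the case of finite $X$.

**(T1)** The class $\mathcal Z$ is closed under quotients by finite normal subgroups and under extensions with finite kernel ([Dr]; [MO, Lemma 3.9]). A group with a proper infinite hyperbolically embedded subgroup is acylindrically hyperbolic. A finitely generated group hyperbolic relative to hyperbolic subgroups is hyperbolic [Os, Theorem 4.18, Proposition 4.16].

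**(T2)** Let $\mathscr A\hookrightarrow_h(G,X)$. By [DGO, 4.26, 4.27, 4.33, 4.35]:

* Each member of $\mathscr A$ is hyperbolically embedded on its own.
* Finitely many elements may be added to $X$.
* If $A,B\in\mathscr A$ and $A\cap gBg^{-1}$ is infinite, then $A$ and $B$ are the same member and $g\in A$.
* If $\mathscr B\hookrightarrow_h(A,Y)$ for some $A\in\mathscr A$, we may replace $A$ by $\mathscr B$ and $X$ by $X\cup Y$.

It is also immediate from the definition that hyperbolic embeddings pull back under epimorphisms with finite kernel, by taking full preimages of $\mathscr A$ and $X$.

**(T3)** [Os, Proposition 4.20, Corollary 4.21] Every $G\in\mathcal Z_0$ has a family $\mathscr A\hookrightarrow_h(G,X)$ with a member that is free of rank two. If $\mathcal Z\neq\mathcal{AH}$, we can take $X$ finite. If $\mathcal Z=\mathcal H$, we can also take the free group to be the only member.

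**(T4)** [DGO, Lemma 4.21] Let $\mathscr A\hookrightarrow_h(G,X)$ with $X=X^{-1}$. There is a finite symmetric set $Y\ni1$ with the following property. Call a word *good* if no two $X$-letters are adjacent, no subgroup letter lies in $Y$, and successive subgroup letters (ignoring $X$-letters) come from different members of $\mathscr A$. Then:

* (a) A path $p$ in $\Gamma$ with good label has length at most $4d(p_-,p_+)+1$.
* (b) For all $\varepsilon,n$ there is $R$ such that the following holds. Suppose $p,p'$ have good labels, $p$ has length at least $R$, and $d(p_\pm,p'_\pm)\le\varepsilon$. Then some $n$ successive subgroup edges of $p$ are connected, in order, to $n$ successive subgroup edges of $p'$.

Here two edges are *connected* if they are labelled from the same $A\in\mathscr A$ and lie in the same left coset of $A$.

**(T5)** [AMS, Theorem 3.9] Let $\mathscr A\hookrightarrow_h(G,X)$, and let $E\le G$ be finitely generated and quasi-isometrically embedded in $\Gamma$. Suppose that for each $\varepsilon$ there is $R$ such that $\operatorname{diam}(E\cap(gE)^{+\varepsilon})\ge R$ implies $g\in E$, where the superscript denotes the $\varepsilon$-neighbourhood. Then $\mathscr A\cup\{E\}\hookrightarrow_h(G,X)$.

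**(T6)** (Dehn filling; [DGO, Theorem 2.27], [Os, Theorem 4.22].) Let $\mathscr A\hookrightarrow_h(G,X)$, let $H\in\mathscr A$, and let $\mathcal B\subset G$ be finite. There is a finite set $\mathcal F\subset G\setminus\{1\}$ such that the following holds for every $N\lhd H$ avoiding $\mathcal F$. The map $q:G\to G/\langle\!\langle N\rangle\!\rangle$ is injective on $\mathcal B$ and on the other members of $\mathscr A$. Moreover $H\cap\ker q=N$ and $q(\mathscr A)\hookrightarrow_h(q(G),q(X))$.

We also use a basic property of $\mathcal G$. If $U$ is a neighbourhood of a marked group $G$, and an epimorphism $G\to Q$ is injective on a large enough ball, then $Q$ with the image marking lies in $U$.

## 3. Quotients that preserve the finite radical

For hyperbolic groups, the following lemma is close to Olshanskii's theorems on $G$-subgroups [Ol1]. We treat all three classes at once by imposing the relations through a Dehn filling, as in [FS]. Step 2 adapts the proof of [DGO, Theorem 6.14].

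**Lemma 1.** *Let $G_1,G_2\in\mathcal Z$ have the same finite radical $L$. Let $N_i$ be a finite-index subgroup of $G_i$ that centralizes $L$. Put $P=G_1*_LG_2$, and let $\mathcal B\subset P$ be finite. There is an epimorphism $q:P\to Q\in\mathcal Z$, injective on $\mathcal B\cup L$, such that*
$$K(Q)=q(L),\qquad q(N_1)=q(N_2)=C_Q(q(L)).$$

*Proof.* Bars denote images in $\bar P=P/L=\bar G_1*\bar G_2$. The subgroup $P_0=C_P(L)$ has finite index, so it has a finite generating set $S$.

**Step 1: choice of elements.** Let $J$ consist of $S\times\{1,2\}$ and four extra indices. For $j=(s,i)$, put $g_j=s$ and $i(j)=i$. For the extra indices, put $g_j=1$ and let $i(j)$ take the values $1,1,2,2$.

The group $\bar P$ is hyperbolic relative to $\bar G_1,\bar G_2\in\mathcal Z_0$. A free group $\langle a,b\rangle$ is hyperbolic relative to the malnormal family $\langle ab\rangle,\dots,\langle ab^n\rangle$, for every $n$. So (T2) and (T3) give a family $\mathscr A\hookrightarrow_h(\bar P,X)$ containing pairwise distinct infinite cyclic subgroups
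$$A_j,B_j,C_j\le\bar G_{i(j)}\qquad(j\in J).$$
These intersect pairwise trivially by (T2). If $\mathcal Z\ne\mathcal{AH}$, then $X$ is finite. If $\mathcal Z=\mathcal H$, all members of $\mathscr A$ are cyclic.

Enlarge $X$ so that it is symmetric and contains all $\bar g_j$ and $\bar g_j^{-1}\bar g_k$. Then take $Y$ from (T4). Since $\bar N_i$ has finite index in $\bar G_i$, we can choose $a_j,b_j,c_j\in N_{i(j)}$ with images in $A_j\setminus Y$, $B_j\setminus Y$ and $C_j\setminus Y$ respectively. Put
$$x_j=g_ja_jb_jc_j,\qquad E=\langle x_j:j\in J\rangle\le P_0.$$
Denote the four elements $x_j$ with extra indices by $y_1,z_1\in N_1$ and $y_2,z_2\in N_2$.

**Step 2: $\bar E$ is free and hyperbolically embedded.** Take a reduced word $w$ in the $x_j^{\pm1}$ and substitute $\bar g_j\bar a_j\bar b_j\bar c_j$ for $x_j$. Merge each subword $\bar g_j^{-1}\bar g_k$ into one $X$-letter, and delete trivial $X$-letters. Call the result a *standard word*, and call its subwords $(\bar a_j\bar b_j\bar c_j)^{\pm1}$ *blocks*.

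Since $w$ is reduced, the standard word is good. It has length at least $3|w|$. By (T4)(a), the $\bar x_j$ freely generate $\bar E$, and $\bar E$ is quasi-isometrically embedded in $\Gamma$.

Given $\varepsilon$, take $R$ from (T4)(b) with $n=5$. Suppose that $\operatorname{diam}(\bar E\cap(g\bar E)^{+\varepsilon})\ge R$. Then (T4)(b) applies to two paths $p,p'$ with standard labels, with endpoints in $\bar E$ and $g\bar E$ respectively.

Any five successive subgroup edges of $p$ include a whole block, say of index $j$. Its edges are connected to three successive subgroup edges of $p'$. The middle one is a $B_j$-edge, so these also form a block of index $j$.

Let $o$ and $o'$ be the vertices between the $A_j$-edge and the $B_j$-edge in the two blocks. Then $o^{-1}o'\in A_j\cap B_j=1$. For either orientation of the blocks,
$$o\in\bar E\,\bar g_j\bar a_j,\qquad o'\in g\bar E\,\bar g_j\bar a_j.$$
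Hence $g\in\bar E$. By (T5), $\mathscr A\cup\{\bar E\}\hookrightarrow_h(\bar P,X)$.

Pull this family back to $P$. The map $E\to\bar E$ is an isomorphism, and $E$ centralizes $L$. So the preimage of $\bar E$ is $H=L\times E$.

**Step 3: the filling.** Number $S\times\{1,2\}$ as $1,\dots,m$. For a large integer $k$, let $N$ be the normal closure in $E$ of the words
$$r_j=x_j^{-1}\prod_{t=1}^{k}y_{i(j)}\,z_{i(j)}^{\,jk+t}\qquad(1\le j\le m).$$
Each has length greater than $k^2$. The exponents $jk+t$ are all distinct. So a piece contains no letter $x_j^{\pm1}$ with $1\le j\le m$, and no subword $(y_iz_i^ey_i)^{\pm1}$. Pieces therefore have length at most $2(m+1)k+1$.

For large $k$ the condition $C'(1/6)$ holds. By Greendlinger's lemma, every non-trivial element of $N$ then has length greater than $k^2/2$ in $E$. Thus $N$ avoids any prescribed finite set of non-trivial elements once $k$ is large. Also $N\lhd H$, and $E/N$ is free on $y_1,z_1,y_2,z_2$.

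Apply (T6) to obtain $q:P\to Q$, injective on $\mathcal B\cup L$, with $q(H)\cong L\times E/N$.

**Step 4: verification.** If $q(H)=Q$, then $Q\in\mathcal H\subseteq\mathcal Z$. Otherwise $q(H)$ is a proper infinite hyperbolically embedded subgroup, so $Q\in\mathcal{AH}$. The other members of the image family meet $q(H)$ in finite groups, so they are proper too. Hence $Q\in\mathcal{RH}$ when $X$ is finite. When $\mathcal Z=\mathcal H$, all members are virtually free, so $Q\in\mathcal H$ by (T1). In every case $Q\in\mathcal Z$.

A finite-index subgroup of $q(H)$ centralizes $K(Q)$, so $K(Q)\le q(H)$ by (T2). Since $E/N$ is torsion-free, $K(Q)=q(L)$. Since $q$ is injective on the normal subgroup $L$, we have $C_Q(q(L))=q(P_0)$.

Finally, let $j=(s,i)$. The relation $r_j$ gives $q(x_j)\in q(N_i)$, while $x_j\in sN_i$. So $q(s)\in q(N_i)$ for every $s\in S$, and $q(N_i)=q(P_0)$. ∎

## 4. Changing the finite radical

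Let $G\in\mathcal Z$ and $K=K(G)$. Say that $G$ **admits** a pair $(L,F)$ if there are an epimorphism $\pi:G\to F$ and an embedding $e:K\to L$ with
$$e(gkg^{-1})=\pi(g)(e(k)),\qquad \pi(k)=\iota_{e(k)}\qquad(g\in G,\ k\in K).\tag{$*$}$$
Every $G\in\mathcal Z$ admits its own radical pair.

**Proposition 2.** *Let $(L,F)$ be a pair. In both statements below, the epimorphisms can be chosen injective on prescribed finite sets.*

*(a) If $G_1,G_2\in\mathcal Z$ admit $(L,F)$, they map onto a common group $Q\in\mathcal Z$ with radical pair $(L,F)$.*

*(b) If $G\in\mathcal Z$ admits $(L,F)$ and $\Lambda\in\mathcal Z_0$, there are $Q\in\mathcal Z$ with radical pair $(L,F)$ and epimorphisms $G\to Q$ and $\Lambda\to C_Q(K(Q))$.*

*Proof.* Suppose $G$ admits $(L,F)$. In $L\rtimes_\pi G$, put $\delta(k)=e(k)^{-1}k$ for $k\in K$. By the second equation of $(*)$, $\delta(k)$ centralizes $L$. Therefore
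$$\delta(k)\delta(k')=e(k')^{-1}\delta(k)k'=\delta(kk').$$
By the first equation, $g\delta(k)g^{-1}=\delta(gkg^{-1})$. So $\delta(K)$ is a normal subgroup. It meets both $L$ and $G$ trivially.

Hence $G^+=(L\rtimes G)/\delta(K)$ contains $L$ and $G$, with $G^+=LG$ and $G^+/L\cong G/K$. By (T1), $G^+\in\mathcal Z$, and its radical pair is $(L,F)$. The subgroup $\ker\pi\le G$ has finite index in $G^+$ and centralizes $L$.

For (a), apply Lemma 1 to $G_1^+,G_2^+$ with $N_i=\ker\pi_i$. The radical pair of $Q$ is $(L,F)$. The subgroup $q(G_i)$ contains $q(N_i)=C_Q(q(L))$ and maps onto $Q/C_Q(q(L))=F$. So $q(G_i)=Q$.

For (b), apply Lemma 1 to $G^+$ and $L\times\Lambda$, with $N_1=\ker\pi$ and $N_2=\Lambda$. Since $\operatorname{Inn}L\le F$, the radical pair of $Q$ is again $(L,F)$. The same argument gives $q(G)=Q$. ∎

**Proof of Theorem C.** Clearly (2) implies (1). Conversely, let $\varphi_i:G_i\to D$ be as in (1). Put $L=\varphi_1(K(G_1))\,\varphi_2(K(G_2))$, a finite normal subgroup of $D$. Each $G_i$ admits $(L,\operatorname{Aut}_DL)$ through $\varphi_i$. Apply Proposition 2(a). ∎

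The next lemma is an equivariant form of the classical construction of a common overgroup of two isoclinic groups.

**Lemma 3.** *Let $(K_1,F_1)$ and $(K_2,F_2)$ be isoclinic, and identify $F_1=F_2=F$ through $\alpha$. There is a pair $(L,F)$ with $F$-equivariant embeddings $e_i:K_i\to L$ such that, for $k\in K_i$, the element $\iota_k\in F$ acts on $L$ as $\iota_{e_i(k)}$.*

*Consequently, every group in $\mathcal Z$ with radical pair $(K_1,F_1)$ or $(K_2,F_2)$ admits $(L,F)$.*

*Proof.* Let $M=\operatorname{Inn}K_1=\operatorname{Inn}K_2\le F$, and put
$$D=\{(k_1,k_2)\in K_1\times K_2:\iota_{k_1}=\iota_{k_2}\}.$$
The group $F$ acts diagonally on $D$. Its subgroup $M$ acts by inner automorphisms, and so acts trivially on $D/D'$.

Both projections $p_i:D\to K_i$ are onto. By isoclinism, $D'$ lies in the graph of $\beta$. Thus $D'\cap\ker p_i=1$ for $i=1,2$. It follows that
$$\psi:D\to K_1\times D/D',\qquad \psi(d)=(p_1(d),dD'),$$
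is an equivariant embedding. Since $\ker p_2=Z(K_1)\times1$, the subgroup $\psi(\ker p_2)$ is central and $F$-invariant. Define
$$L=(K_1\times D/D')/\psi(\ker p_2).$$

The first factor gives a map $e_1:K_1\to L$, which is injective because $D'\cap\ker p_2=1$. The map $\psi$ induces an embedding $e_2$ of $K_2=D/\ker p_2$. Both are equivariant. In particular, $F$ acts faithfully on $L$.

Let $A$ be the image of $1\times D/D'$ in $L$. It is central and fixed pointwise by $M$, and $L=e_1(K_1)A=e_2(K_2)A$. For $k\in K_i$, the actions of $\iota_k$ and $\iota_{e_i(k)}$ agree on $e_i(K_i)$ and on $A$, hence on $L$. This also shows that $\operatorname{Inn}L=M\le F$. ∎

## 5. The sentences

Call a pair $(K,F)$ **ample** if every element of $F$ that fixes $Z(K)$ pointwise is inner.

Every isoclinism class contains an ample pair. Indeed, given $(K,F)$, let $F$ act diagonally on $K\times\mathbb F_2[F/\operatorname{Inn}K]$. The resulting pair is isoclinic to $(K,F)$. An element of $F$ acting trivially on the second factor lies in $\operatorname{Inn}K$, so the pair is ample.

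For a pair $(K,F)$, let $\rho_{K,F}$ be the sentence saying that there exist $(u_k)_{k\in K}$ and $(t_f)_{f\in F}$ such that:

* **(i)** $k\mapsto u_k$ is an injective homomorphism, $t_fu_kt_f^{-1}=u_{f(k)}$ for all $f,k$, and
$$\forall g\ \bigvee_{f\in F}\ \bigwedge_{k\in K}\ gu_kg^{-1}=u_{f(k)}.$$

Thus $\rho_{K,F}$ says that some finite normal subgroup gives the pair $(K,F)$.

Fix a finite presentation of $\Omega$ on $r$ generators. Let $\theta_{K,F}$ say that there exist $(u_k)$, $(t_f)$ and $w_1,\dots,w_r$ satisfying (i) and:

* **(ii)** $w_1,\dots,w_r$ satisfy the defining relations of $\Omega$;
* **(iii)** for all $g,h$, if $g$ commutes with every $u_k$ and $h$ commutes with every $w_i$, then $gh=hg$.

Both are ∃∀-sentences.

**Lemma 4.** *Let $(K,F)$ be ample, and let $G$ be any group satisfying $\theta_{K,F}$. Identify $K$ with the witnessing subgroup. For every finite normal subgroup $L\ge K$ of $G$, the pair $(L,\operatorname{Aut}_GL)$ is isoclinic to $(K,F)$.*

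*Proof.* The subgroup $\langle w_1,\dots,w_r\rangle$ has no non-trivial finite quotient, so it centralizes $L$. By (iii), $C_G(K)$ centralizes $L$. Thus $C_G(K)=C_G(L)$, and restriction is an isomorphism $\alpha:\operatorname{Aut}_GL\to F$.

Let $l\in L$. It centralizes $Z(K)$, because $Z(K)\le C_G(K)=C_G(L)$. By ampleness, $l$ acts on $K$ as some $k\in K$ does. Then $k^{-1}l\in L\cap C_G(K)=Z(L)$. Hence $L=KZ(L)$.

It follows that $L'=K'$ and $\alpha(\operatorname{Inn}L)=\operatorname{Inn}K$. If $\alpha(\iota_l)=\iota_k$, then $l\in kZ(L)$. So $\alpha$ and $\beta=\mathrm{id}$ form an isoclinism. ∎

In particular, the sentences $\theta_{K,F}$ of two non-isoclinic ample pairs are inconsistent with each other: apply the lemma to the product of the two witnessing subgroups.

Let $O_{K,F}\subseteq\mathcal G$ consist of the groups $G$ that have a finite normal subgroup giving the pair $(K,F)$ and whose centralizer in $G$ is a quotient of $\Omega$. Such a group satisfies $\theta_{K,F}$, with the $w_i$ chosen to generate $C_G(K)$. Its profinite completion is $F$, since $C_G(K)$ has no non-trivial finite quotient.

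**Lemma 5.** *The set of models of $\rho_{K,F}$ and the set $O_{K,F}$ are open in $\mathcal G$.*

*Proof.* Let $G\models\rho_{K,F}$ be marked by an epimorphism from a finitely generated free group $\Phi$. Let $\pi:\Phi\to F$ be the action on $K$, and lift each $k\in K$ to $u_k\in\Phi$. Consider the finitely many conditions
$$u_ku_l=u_{kl},\qquad u_k\ne1\ \ (k\ne1),\qquad su_ks^{-1}=u_{\pi(s)(k)},$$
where $s$ runs over a basis of $\Phi$. They define a neighbourhood of $G$. In every group of this neighbourhood, the $u_k$ form a normal subgroup giving the pair $(K,F)$, and its centralizer is the image of $\ker\pi$. This proves the first claim.

If $C_G(K)$ is a quotient of $\Omega$, lift the images of the generators of $\Omega$ to elements $w_i\in\ker\pi$. The group $\ker\pi$ is finitely generated. Add the relations of $\Omega$, and equations valid in $G$ that express the generators of $\ker\pi$ as words in the $w_i$. The resulting neighbourhood lies in $O_{K,F}$. ∎

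## 6. Proofs of Theorems A and B

We use two observations.

* A non-empty transitive open invariant subset $O$ of a closed invariant subspace satisfies the zero-one law. Indeed, $\overline O$ is closed, invariant and transitive, so [Os, Theorem 2.2] applies to it, and $O$ is open and dense in $\overline O$.
* Every pair $(K,F)$ is the radical pair of a group in $\mathcal H$. Take $K\rtimes\Phi$, where $\Phi$ is a non-abelian free group of finite rank mapping onto $F$.

**Proof of Theorem A.** For each $\tau\in\mathcal T$, choose an ample pair $(K_\tau,F_\tau)\in\tau$. Put
$$\theta_\tau=\theta_{K_\tau,F_\tau},\qquad O_\tau=\overline{\mathcal Z}\cap O_{K_\tau,F_\tau}.$$
By Section 5, the set $O_\tau$ is open in $\overline{\mathcal Z}$ and invariant. Its members satisfy $\theta_\tau$, fail every other $\theta_{\tau'}$, and have profinite completion $F_\tau$.

*Density.* Let $G\in\mathcal Z$ have radical pair in $\tau$, and let $U$ be a neighbourhood of $G$. Apply Lemma 3 to this radical pair and $(K_\tau,F_\tau)$. It gives a pair $(L,F_\tau)$ that is admitted by $G$ and contains $K_\tau$ equivariantly.

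Proposition 2(b), with $\Lambda=\Omega$, gives $Q\in U\cap\mathcal Z$ with radical pair $(L,F_\tau)$ such that $C_Q(L)$ is a quotient of $\Omega$. The subgroup $K_\tau\le L$ is $F_\tau$-invariant, and $F_\tau$ acts faithfully on it. So it is normal in $Q$, it gives the pair $(K_\tau,F_\tau)$, and $C_Q(K_\tau)=C_Q(L)$. Thus $Q\in O_\tau$.

This proves $G\in\overline{O_\tau}$. Hence $\bigcup_\tau O_\tau$ is dense. By the second observation, every $O_\tau$ is non-empty.

*Transitivity.* Let $U_1,U_2\subseteq O_\tau$ be non-empty and open, and choose $G_i\in U_i\cap\mathcal Z$. By Lemma 4, applied to the subgroups $K(G_i)$, both radical pairs belong to $\tau$. By Lemma 3, $G_1$ and $G_2$ admit a common pair.

Apply Proposition 2(a), with injectivity on large balls. It gives a group $Q\in\mathcal Z$ with one marking in $U_1$ and another in $U_2$. So $O_\tau$ is transitive, and it satisfies the zero-one law. ∎

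**Proof of Theorem B.** Isomorphism classes of pairs $(K,F)$ with the given $K$ correspond to conjugacy classes of subgroups $F/\operatorname{Inn}K$ of $\operatorname{Out}K$. For each class, let $V_F$ be the set of models of $\rho_{K,F}$ in $\overline{\mathcal Z[K]}$. It is open, invariant and non-empty.

A group in $\mathcal Z[K]$ has exactly one normal subgroup of order $|K|$, so it lies in exactly one $V_F$. Since $\mathcal Z[K]$ is dense, the open sets $V_F$ are pairwise disjoint and have dense union.

Any two groups in $V_F\cap\mathcal Z[K]$ have radical pair $(K,F)$. Proposition 2(a) gives common quotients with the same radical pair, injective on arbitrarily large balls. So $V_F$ is transitive, and the sentences $\rho_{K,F}$ classify $\overline{\mathcal Z[K]}$. There is just one set $V_F$ exactly when $\operatorname{Out}K=1$. ∎

## 7. Proof of Proposition D

This section does not use $\Omega$.

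**(1)** Let $G\in\mathcal Z$ have radical pair $(K(G),F)$. It admits $(K(G)\times\mathbb Z/n,F)$, with trivial action on $\mathbb Z/n$. By Proposition 2(b) and Lemma 5, the groups with a finite normal subgroup of order greater than $|K|$ form a dense open subset of $\overline{\mathcal Z}$. This set misses $\mathcal Z[K]$, and so misses its closure.

**(2)** The models of an existential sentence $\sigma$ form an open set. If this set meets $\overline{\mathcal Z}$, it contains some $G_0\in\mathcal Z$. Then $\Lambda=G_0*\mathbb Z\in\mathcal Z_0$ satisfies $\sigma$. So does any group receiving a homomorphism from $\Lambda$ that is injective on a suitable finite set. By Proposition 2(b), the models of $\sigma$ are dense in $\overline{\mathcal Z}$.

**(3)** Suppose that all hyperbolic groups are residually finite, and that an elementary equivalence class $\mathcal E\subseteq\overline{\mathcal H}$ is non-meager. It is Borel [Os, Proposition 5.1], so it is comeager in some non-empty open set $U\subseteq\overline{\mathcal H}$. Choose $G\in U\cap\mathcal H$, with radical pair $(K,F)$.

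The infinite residually finite group $G/K$ has a finite quotient $T$ with $|T|>|F|$. Let $G$ act diagonally on $L=K\times\mathbb F_2[T]$, with image $F_1\le\operatorname{Aut}L$. Then $G$ admits $(L,F_1)$, and $|F_1|>|F|$. By Proposition 2(b) and Lemma 5, the sentence $\rho_{L,F_1}$ holds on a non-empty open subset of $U$.

Now choose a prime $p>|F_1|$. Apply Proposition 2(b) to $G$, the pair $(K,F)$ and $\Lambda=\mathbb Z/p*\mathbb Z/p$. We obtain a hyperbolic group $Q\in U$ with a normal subgroup of index $|F|$ generated by elements of order $p$.

Every homomorphism $Q\to F_1$ kills this subgroup, so none is onto. Hence no quotient of $Q$ satisfies $\rho_{L,F_1}$. Since $Q$ is finitely presented, its marked quotients form a neighbourhood of it. So $\rho_{L,F_1}$ fails on another non-empty open subset of $U$.

The class $\mathcal E$ meets both open subsets, which is a contradiction. ∎
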